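# Homotopy pro-nilpotent structured ring spectra are TQ-local: a proof by one mapping cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that homotopy pro-nilpotent algebras over an operad in spectra are local for topological Quillen homology. We give a short elementary proof. In a nilpotent algebra, cone off the image of the highest nonzero operation. This exhibits the algebra as the homotopy fibre of a map from an algebra of smaller nilpotence degree to a trivial algebra, and the theorem follows by induction. No completion, bar construction, localized model structure or cofibrancy hypothesis on the operad is needed.

## 1. Introduction

### The theorem

We use the setting of [Z]. Let $\mathcal R$ be a commutative monoid in symmetric spectra of simplicial sets, and let $\mathcal O$ be an operad in $\mathcal R$-modules with $\mathcal O[0]=*$. "Module" means $\mathcal R$-module and "algebra" means $\mathcal O$-algebra. Algebras carry the positive flat stable model structure, with simplicial mapping spaces $\mathbf{Hom}$.

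Write $\mu_t\colon \mathcal O[t]\wedge X^{\wedge t}\to X$ for the operations of an algebra $X$. As in [Z, Definition 1.4], $X$ is *$M$-nilpotent* ($M\ge 2$) if $\mu_t$ factors through $*$ for all $t\ge M$. It is *nilpotent* if this holds for some $M$. It is *homotopy pro-nilpotent* if it is weakly equivalent to the homotopy limit of a small diagram of nilpotent algebras. We call $2$-nilpotent algebras *trivial*.

Let $\tau_1\mathcal O$ be the truncation of $\mathcal O$ to arity one. Factor the truncation map as a cofibration of operads followed by a weak equivalence, $\mathcal O\to J\to\tau_1\mathcal O$. This gives a Quillen adjunction
$$Q=J\circ_{\mathcal O}(-)\colon \mathsf{Alg}_{\mathcal O}\rightleftarrows \mathsf{Alg}_J : U,$$
where $U$ is restriction. *Topological Quillen homology* is $\mathsf{TQ}=\mathsf RU\circ\mathsf LQ$. A *$\mathsf{TQ}$-equivalence* is a map inducing a weak equivalence on $\mathsf{TQ}$. An algebra $X$ is *$\mathsf{TQ}$-local* if it is fibrant and
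$$\mathbf{Hom}(B,X)\to\mathbf{Hom}(A,X)$$
is a weak equivalence for every $\mathsf{TQ}$-equivalence $A\to B$ that is a cofibration between cofibrant algebras.

**Theorem** (Zhang [Z, Theorem 1.6]). *Every fibrant replacement of a homotopy pro-nilpotent $\mathcal O$-algebra is $\mathsf{TQ}$-local.*

There are no connectivity assumptions, and $\mathcal O[1]$ is arbitrary. Zhang also assumes that $\mathcal R\to\mathcal O[1]$ and all the maps $*\to\mathcal O[t]$ are flat stable cofibrations. We do not need this assumption.

### Previous work

The difficulty in the theorem is the case of a nilpotent algebra. Zhang deduces that case from a convergence theorem of Ching and Harper [CH, Theorem 2.12]: a nilpotent algebra is the homotopy limit of its cosimplicial Quillen homology resolution over a replacement of the truncated operad $\tau_n\mathcal O$. Ching and Harper resolve each cosimplicial term by its homotopy completion tower. They then use the identification of the layers of that tower by Harper and Hess [HH, 4.21]. For the formal steps, Zhang uses the $\mathsf{TQ}$-local semi-model structure of [HZ].

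The shortest alternative that I can assemble from the literature avoids the cosimplicial resolution. Derived maps from $A$ to an $(n+1)$-nilpotent algebra depend only on the derived truncation $\tau_n\mathcal O\circ^{\mathsf h}_{\mathcal O}A$, and this has a finite filtration whose layers are functors of $\mathsf{TQ}(A)$. That argument still requires the identification of the layers, and so the homotopy theory of relative composition products developed in [HH] and [KP]. The same derived tower is used in Heuts's $\infty$-categorical work [He], which disproves the Francis–Gaitsgory conjecture that motivated [Z].

### What is new

The contribution is the proof. We replace the derived tower, and the results built on it, by one explicit point-set construction (Proposition 1). The construction is applied to the nilpotent algebra as given, without any cofibrant replacement. Beyond the model structures needed to state the theorem and general facts about mapping spaces, the only homotopical input is that cofibre sequences of spectra are fibre sequences.

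The ideas have classical antecedents. Induction along principal fibrations is how one shows that nilpotent spaces are local for integral homology [B]. The mapping cone of a small extension of differential graded algebras is a standard device in deformation theory; see Manetti [M] and Pridham [P, proof of Proposition 1.15]. We carry this device over to spectra using the multiplication $\max$ on the interval, familiar from the Boardman–Vogt construction. The formal Lemma 2 corresponds to [Z, Propositions 3.1 and 3.3] and is reproved here.

## 2. Standard facts

**(A) Submodules and ideals.** Colimits, images and unions of submodules are formed levelwise in pointed simplicial sets. So is the smash product of a module with a pointed simplicial set. The smash product of modules preserves colimits in each variable. In particular it preserves wedges and epimorphisms, which are the levelwise surjections.

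For submodules $X_1,\dots,X_t$ of an algebra $X$, put
$$\mu_t(X_1,\dots,X_t)=\operatorname{im}\bigl(\mathcal O[t]\wedge X_1\wedge\dots\wedge X_t\to\mathcal O[t]\wedge X^{\wedge t}\to X\bigr).$$
This is symmetric in its arguments, by equivariance of $\mu_t$. It distributes over unions in each argument, because $X_1\vee X_1'\to X_1\cup X_1'$ is surjective.

A submodule $I\subset X$ is an *ideal* if $\mu_t(I,X,\dots,X)\subset I$ for all $t\ge1$. In that case the quotient module $X/I$ is an algebra and $X\to X/I$ is an algebra map. Indeed, $\mathcal O[t]\wedge(X/I)^{\wedge t}$ is obtained from $\mathcal O[t]\wedge X^{\wedge t}$ by collapsing the images of the $t$ modules in which one factor $X$ is replaced by $I$. So the operations descend, and their axioms descend by surjectivity.

**(B) Mapping spaces.** For any operad in $\mathcal R$-modules, the algebras form a simplicial model category. Its weak equivalences and fibrations are the maps that are stable equivalences and positive flat stable fibrations, respectively, on underlying spectra [HH, §6 and 7.15].

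Let $\operatorname{Map}(A,X)=\mathbf{Hom}(A^c,X^f)$ be the derived mapping space, formed using functorial cofibrant and fibrant replacements. Homotopy limits are always taken in the derived sense. We use the following general facts [Hi, Chapters 9 and 17–19].

- $\operatorname{Map}$ preserves weak equivalences in each variable. The natural map $\mathbf{Hom}(A,X)\to\operatorname{Map}(A,X)$ is a weak equivalence when $A$ is cofibrant and $X$ is fibrant.
- Homotopy limits preserve objectwise weak equivalences, and $\operatorname{Map}(A,\operatorname{holim}_d X_d)\simeq\operatorname{holim}_d\operatorname{Map}(A,X_d)$, naturally in $A$.
- A Quillen adjunction $(Q,U)$ gives a natural equivalence $\operatorname{Map}(A,\mathsf RU\,Y)\simeq\operatorname{Map}(\mathsf LQ\,A,Y)$.

**(C) Stability.** *If $X$ is an ideal of an algebra $C$, then $X\to C\to C/X$ is a homotopy fibre sequence of algebras.*

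To see this, consider the square of algebras
$$\begin{array}{ccc}X&\longrightarrow&C\\ \downarrow&&\downarrow\\ *&\longrightarrow&C/X.\end{array}$$
Since $X\to C$ is injective, the square is levelwise a homotopy pushout of pointed simplicial sets. It is therefore a homotopy pushout of spectra, and by stability a homotopy pullback of spectra ([HSS], [Ho, §7.1]). The forgetful functor from algebras to spectra is right Quillen, and it preserves and reflects weak equivalences. Hence it detects homotopy pullbacks.

## 3. The mapping cone

**Proposition 1.** *Let $X$ be an $(n+1)$-nilpotent algebra, with $n\ge2$. There is a homotopy fibre sequence of algebras*
$$X\to C\to T$$
*in which $C$ is weakly equivalent to an $n$-nilpotent algebra and $T$ is trivial.*

*Proof.* **The ideal.** Let $I=\mu_n(X,\dots,X)$. For $t\geq 1$, precompose $\mathcal O[t]\wedge I\wedge X^{\wedge(t-1)}\to X$ with the surjection
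$$\mathcal O[t]\wedge(\mathcal O[n]\wedge X^{\wedge n})\wedge X^{\wedge(t-1)}\longrightarrow\mathcal O[t]\wedge I\wedge X^{\wedge(t-1)}.$$
By associativity of the operad action, the composite factors through $\mu_{n+t-1}$. That operation has image $I$ when $t=1$ and is zero when $t\ge2$. Thus
$$\mu_1(I)\subset I,\qquad \mu_t(I,X,\dots,X)=*\quad(t\ge2).\tag{1}$$
So $I$ is an ideal. The algebra $X/I$ is $n$-nilpotent by the definition of $I$.

**The cone.** Let $D$ be the simplicial interval $\Delta[1]$, based at the vertex $1$. The simplicial map $\max\colon D\times D\to D$ is associative and commutative. The vertex $0$ is its unit and the basepoint is absorbing. So $D$ is a commutative monoid for the smash product. The cone $X\wedge D$ is therefore an algebra, with operations
$$\mathcal O[t]\wedge(X\wedge D)^{\wedge t}\cong(\mathcal O[t]\wedge X^{\wedge t})\wedge D^{\wedge t}\xrightarrow{\ \mu_t\wedge\max\ }X\wedge D.\tag{2}$$
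The vertex $0$ embeds $X$ in $X\wedge D$ as a subalgebra.

Inside $X\wedge D$, define the submodules
$$K=I\wedge D,\qquad C=X\cup K.$$
Then $X\cap K=I$, and $C$ is the mapping cone of $I\subset X$. By (1) and (2),
$$\mu_1(K)\subset K,\qquad\mu_t(K,C,\dots,C)=*\quad(t\ge2).\tag{3}$$
Distributing over the union $C=X\cup K$ and using (3), we get
$$\mu_1(C)\subset C,\qquad\mu_t(C,\dots,C)=\mu_t(X,\dots,X)\subset X\quad(t\ge2).\tag{4}$$
In particular $C$ is a subalgebra of $X\wedge D$.

**The two quotients.** By (3), $K$ is an ideal of $C$. It is a cone, so it is levelwise contractible. The algebra map
$$C\to C/K\cong X/I$$
is therefore a levelwise weak equivalence, and hence a stable equivalence. Its target is $n$-nilpotent.

By (4) and $\mu_1(X)\subset X$, the submodule $X$ is also an ideal of $C$, and $T=C/X$ is a trivial algebra. By (C), $X\to C\to T$ is a homotopy fibre sequence. ∎

## 4. Proof of the theorem

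Call an algebra $X$, not necessarily fibrant, *local* if $\operatorname{Map}(f,X)$ is a weak equivalence for every $\mathsf{TQ}$-equivalence $f$. By (B), this property is invariant under weak equivalence, and a fibrant local algebra is $\mathsf{TQ}$-local.

**Lemma 2.** *Trivial algebras are local. Homotopy limits of small diagrams of local algebras are local.*

*Proof.* A trivial algebra $T$ is the restriction of a $\tau_1\mathcal O$-algebra. Hence $T=UY$ for a $J$-algebra $Y$. The functor $U$ preserves and reflects weak equivalences. So $T\simeq\mathsf RU\,Y$, and $\mathsf LQ\,f$ is a weak equivalence for every $\mathsf{TQ}$-equivalence $f$. By (B),
$$\operatorname{Map}(f,T)\simeq\operatorname{Map}(\mathsf LQ\,f,Y)$$
is a weak equivalence.

The second claim follows from $\operatorname{Map}(f,\operatorname{holim}_dX_d)\simeq\operatorname{holim}_d\operatorname{Map}(f,X_d)$. ∎

*Proof of the Theorem.* We show by induction on $n\ge2$ that every $n$-nilpotent algebra is local. For $n=2$ this is Lemma 2.

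Suppose it holds for $n$, and let $X$ be $(n+1)$-nilpotent. By Proposition 1,
$$X\simeq\operatorname{holim}(C\to T\leftarrow *).$$
The algebra $C$ is local by the inductive hypothesis, and $T$ and $*$ are trivial. So $X$ is local by Lemma 2.

Thus all nilpotent algebras are local. By Lemma 2 again, every homotopy pro-nilpotent algebra is local. Any fibrant replacement of such an algebra is fibrant and local, hence $\mathsf{TQ}$-local. ∎

Zhang's Whitehead theorem follows in the usual way.

**Corollary** ([Z, Theorem 1.8]). *A map $f\colon X\to Y$ between homotopy pro-nilpotent algebras is a weak equivalence if and only if it is a $\mathsf{TQ}$-equivalence.*

*Proof.* Weak equivalences are $\mathsf{TQ}$-equivalences. Conversely, suppose that $f$ is a $\mathsf{TQ}$-equivalence. Since $X$ and $Y$ are local, $f^*\colon[Y,W]\to[X,W]$ is bijective for $W=X$ and $W=Y$. By the Yoneda lemma, $f$ is invertible in the homotopy category, so it is a weak equivalence. ∎

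**Remark.** The ideal $I$ and the quotient $X/I$ need not be homotopy invariants of $X$. This does no harm, because the inductive hypothesis applies to *every* $n$-nilpotent algebra, whatever its homotopy type. It is the reason the proof never has to derive a smash power or a truncation functor, and the reason it needs no cofibrancy of $X$ or of $\mathcal O$.
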